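\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Sam}{Sa}
\newcommand{\kf}{\mathcal{K}}
\newcommand{\umf}{\mathcal{M}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\sub}{\subseteq}
\newcommand{\cl}[1]{\overline{#1}}

\title{Minimal flows of kaleidoscopic groups via self-similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Basso and Tsankov proved that, for a transitive permutation group $\Gamma$, the kaleidoscopic group $\kf(\Gamma)$ has a metrizable universal minimal flow iff $\Gamma$ is oligomorphic and has a metrizable universal minimal flow. We give a short proof, which does not need transitivity. Its main step is that the stabilizer of an endpoint in $\kf(\Delta)$ is extremely amenable whenever $\Delta$ is. This follows from the self-similarity of the dendrite and a compactness lemma, without model theory and without any Ramsey theorem for trees. We also recover their theorems on root-kaleidoscopic groups and on comeager orbits.
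\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{Wa\.zewski dendrite} of order $n = 3, 4, \ldots, \infty$ is a tree-like continuum in which every arc contains branch points and every branch point has order $n$. Duchesne, Monod, and Wesolek \cite{DMW} used it to attach to each permutation group $\Gamma$ on $n$ points a new permutation group, the \emph{kaleidoscopic group} $\kf(\Gamma)$. One labels the $n$ directions at each branch point in a generic way, and keeps the homeomorphisms that change the labels at every branch point by an element of $\Gamma$. Throughout, a \emph{permutation group} $\Gamma \acts M$ is a closed subgroup of $\Sym(M)$, and $M$ is a countable set with $n \geq 3$ elements. The group is \emph{oligomorphic} if it has finitely many orbits on each power $M^k$.

A \emph{flow} of a topological group $G$ is a continuous action on a non-empty compact Hausdorff space. The minimal flows are all factors of a single one, the \emph{universal minimal flow} $\umf(G)$, and $G$ is \emph{extremely amenable} if $\umf(G)$ is a point. Since the work of Kechris, Pestov, and Todor\v{c}evi\'c \cite{KPT}, a basic question about a permutation group has been whether $\umf(G)$ is metrizable. Kwiatkowska \cite{Kw} showed that it is for the full homeomorphism groups of the dendrites above; see also Duchesne \cite{Du}. Basso and Tsankov \cite{BT} then answered the question for $\kf(\Gamma)$ whenever $\Gamma$ is transitive. The purpose of this paper is to give a short proof of their theorem, in the following form.

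\begin{theorem}[cf.\ Section~\ref{sec:metrizable}]
\label{th:main}
For any permutation group $\Gamma \acts M$, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is oligomorphic and $\umf(\Gamma)$ is metrizable;
\item $\umf(\kf(\Gamma))$ is metrizable.
\end{enumerate}
\end{theorem}

For transitive $\Gamma$, this is \cite[Theorem~1.1]{BT}, and it is remarked there that (ii) $\Rightarrow$ (i) holds in general. To our knowledge, (i) $\Rightarrow$ (ii) is new for intransitive groups. It rests on the following fixed point theorem.

\begin{theorem}[cf.\ Theorem~\ref{th:ea}]
\label{th:intro-ea}
If $\Delta \acts M$ is extremely amenable, then so is the stabilizer $\kf(\Delta)_\xi$ of an endpoint $\xi$ of the dendrite.
\end{theorem}

The corresponding step in \cite{BT} concerns a different group, the \emph{root-kaleidoscopic group} $\kf^*(\Delta)$ of a group $\Delta$ that fixes a point. We do not need it for Theorem~\ref{th:main}, but our argument applies to it as well. This gives new proofs of \cite[Theorems~1.3 and~1.4]{BT}, which we state together. Here $\Sam$ stands for the Samuel compactification.

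\begin{theorem}[cf.\ Section~\ref{sec:rooted}]
\label{th:intro-rooted}
Let $c \in M$.
\begin{enumerate}
\item If $\Delta \acts M$ fixes $c$ and is extremely amenable, then $\kf^*(\Delta)$ is extremely amenable.
\item If $\Gamma \acts M$ is transitive and $\umf(\Gamma_c) \cong \Sam(\Gamma_c/\Delta)$ for a closed $\Delta \leq \Gamma_c$, then $\umf(\kf(\Gamma)) \cong \Sam(\kf(\Gamma)/\kf^*(\Delta))$. If $\Gamma$ is transitive and $\umf(\Gamma_c)$ has a comeager orbit, then $\umf(\kf(\Gamma))$ has one too.
\end{enumerate}
\end{theorem}

Let us describe the method. Root the dendrite at $\xi$. To prove Theorem~\ref{th:intro-ea}, we must find a constant in the orbit closure of any $\{0,1\}$-valued function on an orbit of tuples of branch points. Above its meet $x$, a tuple splits into shorter tuples. So, by induction, the group elements supported above $x$ suffice to make the function constant on the tuples with meet $x$. These elements fix every point that is not above $x$. Working upward from the root and using compactness, we can therefore treat all $x$ at once (Lemma~\ref{l:sweep}). What remains is a function of one branch point, and the same lemma deals with that.

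The plan of reducing to the lowest vertex of a configuration is a classical one for Ramsey theorems about trees; see Deuber \cite{De}, Soki\'c \cite{So}, and \cite{Kw, BT}. (Lee \cite{Le} recently gave a different approach for convexly ordered trees.) The wreath product structure of stabilizers comes from \cite{DMW}, and its use in the induction step comes from \cite{BT}. Our simplifications are the following. Lemma~\ref{l:sweep} replaces both Deuber's lemma and the nested construction of finite trees in \cite{BT}. As the induction is on the length of a tuple, no ultrahomogeneous structures have to be built. Finally, using $\kf(\Delta)_\xi$ removes transitivity, root-kaleidoscopic groups, presyndeticity, highly proximal extensions, and type spaces from the proof of Theorem~\ref{th:main}.

Sections~\ref{sec:prelim} and~\ref{sec:kal} contain the preliminaries, Section~\ref{sec:ea} the main argument, and Section~\ref{sec:metrizable} the proof of Theorem~\ref{th:main}. Section~\ref{sec:rooted} is only needed for Theorem~\ref{th:intro-rooted}. Apart from the basic topology of dendrites, the results that we quote are those labeled as Facts. No result of \cite{BT} is used.

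\section{Preliminaries on flows}
\label{sec:prelim}

A closed subgroup $H$ of a Polish group $G$ is \emph{co-precompact} if for each identity neighborhood $V$ we have $G = VFH$ for some finite $F$. For $G \leq \Sym(X)$, this says that every $G$-orbit of tuples splits into finitely many $H$-orbits. Thus oligomorphic subgroups are co-precompact, and co-precompact subgroups of oligomorphic groups are oligomorphic.

\begin{fact}
\label{f:dyn}
Let $G$ be a Polish group.
\begin{enumerate}
\item $\umf(G)$ is metrizable iff $G$ has a closed, co-precompact, extremely amenable subgroup \cite{Pe, Zu16, BMT}.
\item If $G$ is extremely amenable, then so are its open subgroups \cite[Lemma~13]{BPT}.
\end{enumerate}
\end{fact}

A \emph{subflow} is a non-empty, closed, invariant subset. If $G$ acts on a set $\Omega$, it acts on $2^\Omega$ by $(gz)(\omega) = z(g^{-1}\omega)$. We say that $\Omega$ is \emph{Ramsey} for $G$ if every subflow of $2^\Omega$ contains a fixed point, that is, if the minimal subflows are points. When $\Omega$ is a single orbit, the fixed points are the two constants. The second item below is the criterion of \cite[Section~4]{KPT}; we recall its proof.

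\begin{lemma}
\label{l:ramsey}
\leavevmode
\begin{enumerate}
\item If all orbits in $\Omega$ are Ramsey, then $\Omega$ is Ramsey.
\item If $G \leq \Sym(X)$ and all orbits of tuples from $X$ are Ramsey, then $G$ is extremely amenable.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A minimal subflow of $2^\Omega$ projects onto a minimal subflow of $2^O$ for each orbit $O$.

(ii) Let $Y$ be a minimal flow with more than one point. There are non-empty open sets $A_0, A_1 \sub Y$ and a tuple $\bar x$ whose stabilizer $V$ satisfies $A_0 \cap VA_1 = \emptyset$. Fix $y \in Y$ and define $z \in 2^{G\bar x}$ by $z(g\bar x) = 1$ iff $g^{-1}y \in VA_1$. By minimality, $FA_0 = FA_1 = Y$ for some finite $F \sub G$. Then $z$ takes both values on $gF\bar x$ for every $g$, so there is no constant in $\cl{Gz}$.
\end{proof}

\section{Kaleidoscopic groups and endpoint stabilizers}
\label{sec:kal}

\subsection{Kaleidoscopic groups}

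Our reference here is \cite{DMW}. A \emph{dendrite} is a locally connected metrizable continuum in which any two points $x \neq y$ are joined by a unique arc $[x,y]$. The \emph{components around $x$} are those of the complement of $x$. A point is an \emph{endpoint} if there is one component around it and a \emph{branch point} if there are at least three. Let $W$ be the dendrite, unique up to homeomorphism, whose branch points are dense in every arc and each have $|M|$ components around them. Let $X$ be its countable set of branch points. The group $\Homeo(W)$, with the uniform topology, is a closed topological subgroup of $\Sym(X)$.

A \emph{coloring} $\kappa$ is a family of surjections $\kappa_x \colon W \setminus \{x\} \to M$, for $x \in X$, such that the fibers of $\kappa_x$ are the components around $x$. It is \emph{kaleidoscopic} if for all $x \neq y$ in $W$ and $a \neq b$ in $M$, some $z \in X \cap (x,y)$ has $\kappa_z(x) = a$ and $\kappa_z(y) = b$. (It is equivalent to ask this for $x, y \in X$.) The \emph{local action} $\alpha(g,x) \in \Sym(M)$ of a homeomorphism $g$ at $x \in X$ is defined by
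\[
  \kappa_{gx}(gy) = \alpha(g,x)\,\kappa_x(y).
\]
It depends continuously on $g$. We call $g$ \emph{color-preserving} if all its local actions are trivial. For $\kappa$ kaleidoscopic, $\kf(\Gamma)$ is the closed subgroup of $\Homeo(W)$ formed by the elements with all local actions in $\Gamma$.

\begin{fact}[{\cite[Theorem~3.4 and Lemma~4.3]{DMW}}]
\label{f:dmw}
\leavevmode
\begin{enumerate}
\item Given two kaleidoscopically colored copies of $W$, each with an ordered pair of distinct endpoints, there is a color-preserving homeomorphism between them that sends one pair to the other.
\item Let $x, y \in X$ and let $C \mapsto C'$ be a bijection from the components around $x$ to those around $y$. Any homeomorphisms $\cl{C} \to \cl{C'}$ that send $x$ to $y$ glue to a homeomorphism of $W$.
\end{enumerate}
\end{fact}

If $C$ is a component around $x \in X$, then $\cl{C} = C \cup \{x\}$ is a copy of $W$ with $x$ as an endpoint, and a kaleidoscopic coloring restricts to a kaleidoscopic coloring of $\cl{C}$. So Fact~\ref{f:dmw} gives:
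\begin{equation}
\label{eq:local}
\text{for all $x, y \in X$ and $\gamma \in \Gamma$, some $g \in \kf(\Gamma)$ has $gx = y$ and $\alpha(g,x) = \gamma$.}
\end{equation}

\subsection{Endpoint stabilizers}

Fix an endpoint $\xi$ and write $x \preceq y$ if $x \in [\xi, y]$. A non-empty tuple of branch points has a greatest lower bound in $X$, its \emph{meet}. For $x \in X$, let $t(x) = \kappa_x(\xi)$ and let $U_x$ be the component around $x$ that contains $\xi$. The other components, $C_{x,a} = \kappa_x^{-1}(a)$ for $a \neq t(x)$, are the \emph{cones at $x$}. Cones are closed upward and under meets. In particular:
\begin{equation}
\label{eq:split}
\text{if a $k$-tuple has meet $x$, each cone at $x$ contains fewer than $k$ of its entries.}
\end{equation}
A \emph{chart} of $C_{x,a}$ is a color-preserving homeomorphism $W \to \cl{C_{x,a}}$ that sends $\xi$ to $x$. Note that charts preserve $t$.

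\begin{defn}
\label{df:ss}
A coloring is \emph{self-similar} if every cone has a chart and, for all $x, y \in X$, there is a color-preserving homeomorphism $\cl{U_x} \to \cl{U_y}$ that fixes $\xi$ and sends $x$ to $y$.
\end{defn}

Kaleidoscopic colorings are self-similar by Fact~\ref{f:dmw}(i). Until the end of Section~\ref{sec:ea}, we fix a self-similar coloring $\kappa$, charts $h_{x,a}$ of the cones $C_{x,a}$, and a permutation group $\Delta \acts M$, and we let
\[
  G = G(\kappa, \Delta) = \{g \in \Homeo(W)_\xi : \alpha(g,x) \in \Delta \text{ for all } x \in X\}.
\]
Thus $G = \kf(\Delta)_\xi$ when $\kappa$ is kaleidoscopic. If $g \in G$ and $\delta = \alpha(g,x)$, then $\delta t(x) = t(gx)$, and the \emph{sections}
\[
  g_{x,a} = h_{gx,\delta a}^{-1} \, g \, h_{x,a} \qquad (a \neq t(x))
\]
belong to $G$. Conversely, these data can be prescribed at will.

\begin{lemma}
\label{l:glue}
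Let $x, y \in X$ and $\delta \in \Delta$ satisfy $\delta t(x) = t(y)$, and let $g_a \in G$ for $a \neq t(x)$. There is $g \in G$ with $gx = y$, $\alpha(g,x) = \delta$, and $g_{x,a} = g_a$ for all $a$. If $x = y$, we can take $g$ to be the identity on $U_x$.
\end{lemma}
\begin{proof}
Glue the maps $h_{y,\delta a} \, g_a \, h_{x,a}^{-1}$ to a map $\cl{U_x} \to \cl{U_y}$ as in Definition~\ref{df:ss}.
\end{proof}

For a cone $C$, let $G^C$ be the group of elements of $G$ that are the identity outside $C$. For $x \in X$ and $\delta \in \Delta_{t(x)}$, let $\tilde\delta \in G_x$ be the element that is the identity on $U_x$ and equals $h_{x,\delta a} h_{x,a}^{-1}$ on each $C_{x,a}$. The map $\delta \mapsto \tilde\delta$ is a continuous homomorphism. Let $R_x$ be the group generated by its image and the groups $G^C$, for $C$ a cone at $x$.

\begin{lemma}
\label{l:basic}
Let $C$ be a cone and let $x \in X$.
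\begin{enumerate}
\item The chart of $C$ identifies $G \acts X$ with $G^C \acts X \cap C$.
\item The $G$-orbit $O$ of $x$ is $\{y \in X : t(y) \in \Delta t(x)\}$. The set $O \cap C$ is non-empty and $G^C$ is transitive on it.
\item Every finite subset of $X$ can be moved into $C$ by an element of $G$.
\item Two tuples with meet $x$ that are in the same $G$-orbit are in the same $R_x$-orbit.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (i) and the description of $O$ are instances of Lemma~\ref{l:glue}. As the chart preserves $t$, it maps $O$ onto $O \cap C$, which gives the rest of (ii). For (iii), move the meet of the set into $C$. For (iv), an element $g$ taking one tuple to the other fixes $x$. If $\delta = \alpha(g,x)$, then $\tilde\delta^{-1}g$ preserves each cone $D$ at $x$ and acts on it as an element of $G^D$, and a tuple meets only finitely many of these cones.
\end{proof}

\begin{lemma}
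\label{l:oligo}
If $\Delta$ is oligomorphic, then so is $G \acts X$.
\end{lemma}
\begin{proof}
We count orbits of $k$-tuples by induction on $k$. There are finitely many orbits on $X$ by Lemma~\ref{l:basic}(ii), so it suffices to consider tuples with a given meet $x$. As $\Delta_{t(x)}$ is oligomorphic, there are cones $C_1, \ldots, C_m$ at $x$ such that each of these tuples is moved into $\{x\} \cup C_1 \cup \dots \cup C_m$ by some $\tilde\delta$. By \eqref{eq:split}, Lemma~\ref{l:basic}(i), and the induction hypothesis, $G^{C_1} \times \dots \times G^{C_m}$ has finitely many orbits on the resulting tuples.
\end{proof}

\section{Extreme amenability of endpoint stabilizers}
\label{sec:ea}

The following lemma says that conditions attached to branch points can be met simultaneously if each of them can be met using an arbitrarily small cone around its point.

\begin{lemma}
\label{l:sweep}
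Let $Z$ be a $G$-flow, let $O \sub X$, and for each $x \in O$, let $Z_x \sub Z$ be closed and $G_x$-invariant. Suppose that whenever $x \in O$ lies in a cone $C$, every $G^C$-subflow of $Z$ meets $Z_x$. Then $\bigcap_{x \in O} Z_x \neq \emptyset$.
\end{lemma}
\begin{proof}
By compactness, we may assume that $O$ is finite, and we argue by induction on $|O|$. Let $x$ be $\preceq$-maximal in $O$. Some cone $C$ contains $x$ and no other point of $O$: take it at a branch point of $(\xi, x)$ that lies above the meets of $x$ with the other points. Then $G^C$ fixes $O \setminus \{x\}$ pointwise, so it preserves $\bigcap_{y \in O \setminus \{x\}} Z_y$. This set is non-empty by induction, so it meets $Z_x$.
\end{proof}

\begin{lemma}
\label{l:points}
Every $G$-orbit $O \sub X$ is Ramsey.
\end{lemma}
\begin{proof}
Let $Z \sub 2^O$ be a subflow. If some $z \in Z$ equals $1$ on $O \cap C$ for some cone $C$, then the constant $1$ is in $\cl{Gz}$ by Lemma~\ref{l:basic}(iii). Otherwise, every $z \in Z$ has a zero in every cone $C$, and $G^C$ moves this zero to any given point of $O \cap C$. So Lemma~\ref{l:sweep} applies to the sets $Z_x = \{z \in Z : z(x) = 0\}$, and $Z$ contains the constant $0$.
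\end{proof}

\begin{theorem}
\label{th:ea}
If $\Delta$ is extremely amenable, then so is $G$.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:ramsey}(ii), it is enough to show that every orbit $\Omega \sub X^k$ is Ramsey. We use induction on $k$, the case $k = 0$ being trivial. The meet maps $\Omega$ equivariantly onto an orbit $O \sub X$. Let $\Omega_x$ be the fiber over $x \in O$. By Lemma~\ref{l:basic}(iv), it is a single $R_x$-orbit.

We first show that every $R_x$-subflow $Y \sub 2^{\Omega_x}$ contains a constant. Let $C$ be a cone at $x$. By \eqref{eq:split} and Lemma~\ref{l:basic}(i), each $G^C$-orbit in $\Omega_x$ is a copy of a $G$-orbit in $X^j$ with $j < k$. So $\Omega_x$ is Ramsey for $G^C$, by the induction hypothesis and Lemma~\ref{l:ramsey}(i). The groups $G^C$, for the various cones at $x$, commute, so each preserves the fixed point sets of the others. Hence any finitely many of them have a common fixed point in $Y$, and by compactness all of them do. The set of these common fixed points is invariant under the elements $\tilde\delta$, which permute the groups $G^C$ by conjugation. It is thus a flow of $\Delta_{t(x)}$, which is extremely amenable by Fact~\ref{f:dyn}(ii). A fixed point of this flow is fixed by $R_x$, so it is a constant.

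Now let $Z \sub 2^\Omega$ be a $G$-subflow and set
\[
  Z_x = \{z \in Z : z \text{ is constant on } \Omega_x\}.
\]
If $C$ is a cone containing $x$, then $R_x \leq G^C$. Restricting a $G^C$-subflow of $Z$ to $\Omega_x$ therefore gives an $R_x$-subflow of $2^{\Omega_x}$, which contains a constant. So Lemma~\ref{l:sweep} applies, and some element of $Z$ is constant on every fiber. The functions that are constant on every fiber form a copy of the flow $2^O$ inside $2^\Omega$. Its intersection with $Z$ is a subflow, and it contains a constant by Lemma~\ref{l:points}.
\end{proof}

\section{Metrizability of the universal minimal flow}
\label{sec:metrizable}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Write $K = \kf(\Gamma)$.

(i) $\Rightarrow$ (ii). By Fact~\ref{f:dyn}(i), $\Gamma$ has a closed, co-precompact, extremely amenable subgroup $\Delta$, and $\Delta$ is oligomorphic because $\Gamma$ is. The closed subgroup $\kf(\Delta)_\xi$ of $K$ is extremely amenable by Theorem~\ref{th:ea}. It is oligomorphic by Lemma~\ref{l:oligo}, hence co-precompact. So $\umf(K)$ is metrizable by Fact~\ref{f:dyn}(i).

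(ii) $\Rightarrow$ (i). Let $H \leq K$ be closed, co-precompact, and extremely amenable. Fix $x \in X$. The continuous homomorphism $\pi = \alpha(\cdot, x) \colon K_x \to \Gamma$ is onto by \eqref{eq:local}. Let $\bar a$ be any tuple from $M$, possibly empty, and choose a tuple $\bar y$ from $X \setminus \{x\}$ with $\kappa_x(\bar y) = \bar a$.

The $K$-orbit of $(x, \bar y)$ splits into finitely many $H$-orbits, so $K_x \bar y$ splits into finitely many $H_x$-orbits. Applying $\kappa_x$, we see that $\Gamma \bar a$ splits into finitely many $\pi(H_x)$-orbits. Thus $\cl{\pi(H_x)}$ is co-precompact in $\Gamma$. It is also extremely amenable, being the closure of a continuous image of an open subgroup of $H$. Hence $\umf(\Gamma)$ is metrizable.

Next, $H$ fixes a point $w$ of the compact space $W$. The orbit $Kw$ meets every component around $x$. Indeed, given $b \in M$, some branch point $v \neq w$ has $\kappa_v(w) = b$, and by \eqref{eq:local} we can send $v$ to $x$ with trivial local action at $v$. Let $V \leq K$ be the stabilizer of $(x, \bar y)$ and write $K = VFH$ with $F$ finite. Then $Kw = VFw$ consists of finitely many $V$-orbits. Applying $\kappa_x$ to $Kw \setminus \{x\}$, we find that $\pi(V)$ has finitely many orbits on $M$, and so does the larger group $\Gamma_{\bar a}$. As $\bar a$ was arbitrary, $\Gamma$ is oligomorphic.
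\end{proof}

\section{The case of root-kaleidoscopic groups}
\label{sec:rooted}

Fix $c \in M$. Following \cite{BT}, call a coloring $\kappa^*$ \emph{root-kaleidoscopic} if $\kappa^*_x(\xi) = c$ for all $x \in X$ and, for all $y \prec x$ in $X$ and $a \neq c$, some $z \in X \cap (y,x)$ has $\kappa^*_z(x) = a$. If $\Delta \acts M$ fixes $c$, then $\kf^*(\Delta)$ is by definition $G(\kappa^*, \Delta)$.

Choose, for each $b \in M$, a permutation $\sigma_b$ that sends $b$ to $c$. As in \cite{BT}, a kaleidoscopic coloring $\kappa$, with $t(x) = \kappa_x(\xi)$, yields a root-kaleidoscopic one by
\begin{equation}
\label{eq:recolor}
  \kappa^*_x = \sigma_{t(x)} \circ \kappa_x.
\end{equation}

\begin{lemma}
\label{l:rooted}
Every root-kaleidoscopic coloring is of the form \eqref{eq:recolor} and is self-similar.
\end{lemma}
\begin{proof}
There are countably many quadruples $(y,x,b,a)$ with $y \prec x$ in $X$ and $b \neq a$ in $M$. For each of them, infinitely many $z \in X \cap (y,x)$ satisfy $\kappa^*_z(x) = \sigma_b(a)$. Choose such a $z$, a different one for each quadruple, and set $t(z) = b$. Extend $t$ arbitrarily to $X$ and let $\kappa_z = \sigma_{t(z)}^{-1} \circ \kappa^*_z$. Then $\kappa_z(\xi) = t(z)$ for all $z$, and the point chosen for $(y,x,b,a)$ has $\kappa_z(y) = b$ and $\kappa_z(x) = a$. Every arc contains some $[y,x]$ with $y \prec x$ in $X$, so $\kappa$ is kaleidoscopic. The maps of Definition~\ref{df:ss} for $\kappa$ preserve $\kappa$ and $t$, so they preserve $\kappa^*$.
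\end{proof}

Theorem~\ref{th:ea} now gives Theorem~\ref{th:intro-rooted}(i).

\begin{cor}
\label{c:rooted}
If $\Delta$ fixes $c$ and is extremely amenable, then so is $\kf^*(\Delta)$.
\end{cor}

A closed subgroup $H$ of a Polish group $L$ is \emph{presyndetic} if for each identity neighborhood $V$ we have $L = FVH$ for some finite $F$. For permutation groups, taking inverses turns this into the following condition: for every finite set of points $B$, there is a finite $F \sub L$ such that for every $g \in L$, some $gf$ with $f \in F$ agrees on $B$ with an element of $H$. We then say that $F$ \emph{works for $B$}.

\begin{fact}[{\cite[Proposition~6.6 and Theorem~7.5]{Zu21}}]
\label{f:zucker}
Let $H$ be a closed subgroup of a Polish group $L$. Then $\umf(L) \cong \Sam(L/H)$ iff $H$ is extremely amenable and presyndetic. Such a subgroup exists iff $\umf(L)$ has a comeager orbit.
\end{fact}

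Let $\Gamma \acts M$ be transitive and take all $\sigma_b$ in $\Gamma$. Having all local actions in $\Gamma$ then means the same for $\kappa$ and for $\kappa^*$. From now on we use $\kappa^*$ only. For closed $\Delta \leq \Gamma_c$, we have
\[
  \kf^*(\Delta) \leq \kf^*(\Gamma_c) = \kf(\Gamma)_\xi \leq \kf(\Gamma).
\]
Theorem~\ref{th:intro-rooted}(ii) follows from Fact~\ref{f:zucker}, Corollary~\ref{c:rooted}, and the next lemma. The first half of its proof is a group-theoretic form of the corresponding argument in \cite{BT}.

\begin{lemma}
If $\Delta$ is presyndetic in $\Gamma_c$, then $\kf^*(\Delta)$ is presyndetic in $\kf(\Gamma)$.
\end{lemma}
\begin{proof}
Write $H = \kf^*(\Delta)$ and $L = \kf^*(\Gamma_c)$. We first show that $H$ is presyndetic in $L$, by induction on the size of a finite set $B \sub X$. The empty set is trivial. Otherwise, let $x$ be the meet of $B$ and let $A$ be the set of colors of the cones at $x$ that meet $B$. For $a \in A$, the set $B_a = h_{x,a}^{-1}(B \cap C_{x,a})$ is smaller than $B$, so some finite $F_a \sub L$ works for it. Let $E \sub \Gamma_c$ work for $A$, with respect to $\Delta$. For each $e \in E$ and $(f_a) \in \prod_{a \in A} F_a$, use Lemma~\ref{l:glue} to choose one $f \in L_x$ with local action $e$ at $x$ and sections $f_{x,a} = f_a$ for $a \in A$. Let $F$ be the finite set of these elements.

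If $g \in L$, then $gf$ has local action $\alpha(g,x)e$ at $x$ and sections $g_{x,ea} f_a$. Choose $e$ so that $\alpha(g,x)e$ agrees on $A$ with some $\delta \in \Delta$. Then choose each $f_a$ so that $g_{x,ea} f_a$ agrees on $B_a$ with some $u_a \in H$. Lemma~\ref{l:glue} gives $u \in H$ with $ux = gx$, local action $\delta$ at $x$, and sections $u_a$. It agrees with $gf$ on $B$, so $F$ works for $B$.

To pass from $L$ to $\kf(\Gamma)$, let $y$ be the meet of $FB$ and let $D = W \setminus U_y$, so that $FB \sub D$. As $L$ is transitive on $X$, some $s \in L$ sends $y$ to a point incomparable with $y$, and then $D \cap sD = \emptyset$. Let $g \in \kf(\Gamma)$. The point $g^{-1}\xi$ lies outside $D$ or outside $sD$, so some $g' \in \{g, gs\}$ satisfies $\xi \in g'U_y$, that is, $g'U_y = U_{g'y}$. Replacing $g'$ on $\cl{U_y}$ by a map as in Definition~\ref{df:ss}, we get $\ell \in L$ that agrees with $g'$ on $D$. Some $\ell f$ with $f \in F$ agrees on $B$ with an element of $H$, and hence so does $g'f$. Thus $F \cup sF$ works for $B$ in $\kf(\Gamma)$.
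\end{proof}

\end{document}
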